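\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\trd}{trd}
\DeclareMathOperator{\nrd}{nrd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

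\title[Calabi--Yau manifolds via bipartite graphs]{Calabi--Yau manifolds with
fundamental group of order $2pq$ via bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For any two distinct odd primes $p$ and $q$, we construct a smooth projective
variety of dimension $n=(p-1)(q-1)-1$ with holonomy $\SU(n)$ and fundamental
group $\Z/2pq$. Thus the order of the fundamental group of a Calabi--Yau
manifold can have three distinct prime factors. The universal cover is a
complete intersection in a product of projective lines, attached to the
complete bipartite graph $K_{p,q}$. We then show that a finite group acting
linearly and freely on the boundary of a reflexive polytope is solvable, which
rules out a natural approach to non-solvable fundamental groups in every
dimension.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Fundamental groups of Calabi--Yau manifolds}
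In this paper a \emph{Calabi--Yau manifold} is a smooth complex projective
variety of dimension $n\geq 3$ that has a K\"ahler metric with holonomy exactly
$\SU(n)$. Its fundamental group is finite, and is trivial when $n$ is even
\cite{Bea83}. It is not known which finite groups occur when $n$ is odd. The
Godeaux--Serre construction, which realizes every finite group, gives varieties
of general type.

The classical examples are the quotients of Fermat hypersurfaces of prime degree
$p$ in $\p^{p-1}$ by $\Z/p$, and the quotients of quintic threefolds by
$(\Z/5)^2$. Most later work concerns threefolds. Beauville \cite{Bea99} realized
the quaternion group. Groups of order $64$ were obtained by Gross--Popescu
\cite{GP} and Borisov--Hua \cite{BH,Hua}, and Bouchard--Donagi \cite{BD} studied
the free quotients of Schoen's threefolds. For complete intersection threefolds
in products of projective spaces, Candelas--Davies \cite{CD} found a number of
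free actions, including one of $\Z/10\times\Z/2$. Braun \cite{Braun11} then
classified the free actions coming from the ambient space; see also the recent
preprint \cite{CICY}. Groups of order $24$, among them $\SL_2(\F_3)$, were
obtained from the $24$-cell in \cite{Braun12}.

In all these examples the order of the group has at most two prime factors, and
we know of no example in the literature with more. If this were a general rule,
then by Burnside's theorem the fundamental group of a Calabi--Yau manifold would
always be solvable. Our aim is to show that there is no such rule.

\subsection{Examples via complete bipartite graphs}
Consider $a\times b$ arrays whose entries are points of $\p^1$. Impose one
multilinear equation on each row and one on each column. When these equations
meet transversally, we call their zero locus in $(\p^1)^{ab}$ a \emph{complete
intersection of type $(a,b)$}. The factors of $(\p^1)^{ab}$ correspond to the
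edges of the graph $K_{a,b}$, and the equations to its vertices. The divisors
involved are not ample, so the Lefschetz theorem does not directly apply. In
Section~\ref{sec:pi1} we prove the following statement by induction on $a$.

\begin{proposition}\label{prop:CY}
Let $a\geq 2$ and $b\geq 5$. Every complete intersection of type $(a,b)$ is a
simply connected Calabi--Yau manifold of dimension $(a-1)(b-1)-1$.
\end{proposition}

The space of $p\times q$ arrays has three commuting automorphisms: the cyclic
permutation of the rows, the cyclic permutation of the columns, and the
involution that changes the sign of every entry. In Section~\ref{sec:free} we
find a complete intersection of type $(p,q)$ on which the group they generate
acts freely. This gives our main result.

\begin{theorem}\label{thm:main}
Let $p$ and $q$ be distinct odd primes. There is a Calabi--Yau manifold of
dimension $(p-1)(q-1)-1$ with fundamental group $\Z/2pq$. In particular, $\Z/30$
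is the fundamental group of a Calabi--Yau sevenfold.
\end{theorem}

The closest earlier example is the free action of $\Z/10\times\Z/2$ on an
intersection of two multilinear hypersurfaces in $(\p^1)^5$ \cite{CD}, which is
of type $(2,5)$ in our terminology. The relation between $p\times q$ arrays and
the fixed-point-free $\Z/pq$-lattice $\Z[\zeta_{pq}]$ is also known; it appears
in work of Klyachko \cite{Kl} and Beck--Ho\c{s}ten \cite{BeHo}. The third prime
comes from a different mechanism. A fixed point of the involution would be an
orientation of $K_{p,q}$ in which every vertex has odd out-degree, and no such
orientation exists. This is the parity contradiction used by Tseitin \cite{Ts}
in proof complexity.

Smoothness needs a separate argument. All rows must satisfy the same equation,
and so must all columns. The equations therefore cannot be moved independently,
and Bertini's theorem does not apply. We degenerate each $\p^1$ to a pair of
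lines, one seen only by the row equation and the other only by the column
equation. In the limit the equations involve disjoint sets of variables.

Since three primes can occur, one may ask for a non-solvable group. In
\cite{Braun12}, the binary tetrahedral group acts on a toric hypersurface through
the symmetries of a reflexive polytope. The binary icosahedral group also has
fixed-point-free lattices, for instance $E_8$. In Section~\ref{sec:reflexive} we
show that the analogous construction nevertheless fails in every dimension.

\begin{theorem}\label{thm:reflexive}
Let $M\neq 0$ be a lattice and $P\subset M_\R$ a reflexive polytope. If a subgroup
$G\subset\GL(M)$ preserves $P$ and acts freely on its boundary, then $G$ is
solvable.
\end{theorem}

We do not solve the general realization problem. In particular, we do not decide
whether a Calabi--Yau manifold can have a non-solvable fundamental group, or one
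whose order has three odd prime factors.

\section{Preliminaries}\label{sec:prelim}

We first state two results from the literature. We then describe the complete
intersections, and the special equations used to make them symmetric.

\subsection{Holonomy and fundamental groups}
The first statement follows from Yau's theorem and the decomposition theorem.

\begin{theorem}[\cite{Bea83}]\label{thm:BB}
Let $X$ be a simply connected smooth projective variety of dimension $n\geq 3$.
Suppose that $K_X$ is trivial and that $H^k(X,\cO_X)=0$ for $0<k<n$. Then every
K\"ahler class on $X$ contains a unique Ricci-flat metric, and this metric has
holonomy $\SU(n)$.
\end{theorem}

\begin{lemma}[{\cite[Lemma~1.5]{Nori}}]\label{lem:Nori}
Let $\pi\colon X\to D$ be a dominant morphism of smooth connected complex
varieties with connected general fibre $F$. Suppose that, outside a subset of
codimension at least $2$ in $D$, every fibre contains a point at which $\pi$ is
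smooth. Then the sequence
\[
\pi_1(F)\to\pi_1(X)\to\pi_1(D)\to 1
\]
is exact.
\end{lemma}

\subsection{Complete intersections of type $(a,b)$}\label{subsec:ci}
Let $a\geq 2$ and $b\geq 5$. Let $E=\{1,\dots,a\}\times\{1,\dots,b\}$, and let $V$
be the set of the $a+b$ rows and columns of $E$. On $Y_{a,b}=(\p^1)^E$ we consider
the line bundles
\[
L_v=\bigotimes_{e\in v}\mathrm{pr}_e^*\cO_{\p^1}(1),\qquad v\in V.
\]
For $s=(s_v)$ in $\Pi_{a,b}=\bigoplus_v H^0(Y_{a,b},L_v)$, let $X_s$ be the common
zero scheme of the $s_v$.

\begin{definition}
We say that $s$ is \emph{transversal} if the differentials of the $s_v$ are
linearly independent at every point of $X_s$. In this case $X_s$ is a
\emph{complete intersection of type $(a,b)$}.
\end{definition}

The transversal $s$ form a Zariski open subset of $\Pi_{a,b}$. It is non-empty
because the $L_v$ are globally generated, and it is connected. By Ehresmann's
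theorem, all complete intersections of a given type are diffeomorphic.

\begin{lemma}\label{lem:koszul}
A complete intersection $X$ of type $(a,b)$ is non-empty and connected, of
dimension $n=ab-a-b$. Its canonical bundle is trivial, and $H^k(X,\cO_X)=0$ for
$0<k<n$.
\end{lemma}

\begin{proof}
Every $e\in E$ lies in one row and one column. Hence $\bigotimes_vL_v$ is the
anticanonical bundle of $Y_{a,b}$, and $K_X$ is trivial by adjunction.

The Koszul resolution of $\cO_X$ has in degree $-m$ the direct sum of the bundles
$L_S^{-1}=\bigotimes_{v\in S}L_v^{-1}$, where $S\subset V$ and $|S|=m$. Suppose
that $S\neq\emptyset,V$. Since $K_{a,b}$ is connected, some $e\in E$ lies in
exactly one member of $S$. Then $L_S^{-1}$ has degree $-1$ on the factor $e$, and
all its cohomology vanishes by the K\"unneth formula.

Two terms of the hypercohomology spectral sequence remain. They are
$H^0(\cO)=\C$, in total degree $0$, and $H^{ab}(L_V^{-1})=\C$, in total degree
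$n\geq 3$. No differential connects them. Thus $H^k(X,\cO_X)$ is $\C$ for $k=0,n$
and is zero otherwise.
\end{proof}

\subsection{Even symmetric forms}\label{subsec:forms}
We write a point of $\p^1$ as $x=[x^0:x^1]$, with affine coordinate $x^1/x^0$, so
that $0=[1:0]$ and $\infty=[0:1]$. For $x=(x_1,\dots,x_m)\in(\p^1)^m$, set
\[
r_x(S,T)=\prod_{j=1}^m(x_j^0S+x_j^1T)=\sum_{k=0}^m e_k(x)\,S^{m-k}T^k.
\]
The $e_k$ are the multihomogeneous elementary symmetric functions. Fix an integer
$N$ and constants $c=(c_k)$, indexed by the even integers $0\leq k\leq N$. For
$0\leq m\leq N$ we define
\[
F_m=\sum_{k\text{ even},\ k\leq m}c_k\,e_k(x_1,\dots,x_m).
\]
This form is multilinear and symmetric. It is unchanged when all the $x_j^1$
change sign. Moreover,
\begin{equation}\label{eq:restrict}
F_m(x_1,\dots,x_{m-1},0)=F_{m-1}(x_1,\dots,x_{m-1}),\qquad F_0=c_0.
\end{equation}

\begin{lemma}\label{lem:forms}
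For general $c$, all the $c_k$ are non-zero, and for every $1\leq m\leq N$ the
differential of $F_m$ is non-zero at every zero of $F_m$ in $(\p^1)^m$.
\end{lemma}

\begin{proof}
It is enough to treat one value of $m$. By Bertini's theorem we need only
consider the base locus of the linear system. This consists of the points $x$ for
which $r_x$ is odd in $T$.

Regard $c$ as a linear functional on the space $\C[S,T]_m$ of binary forms of
degree $m$, vanishing on the forms that are odd in $T$. Then $F_m(x)=c(r_x)$. Put
$\ell_j=x_j^0S+x_j^1T$. The form $F_m$ and its differential both vanish at $x$ if
and only if $c$ vanishes on
\[
W_x=\sum_{j=1}^m (r_x/\ell_j)\cdot\C[S,T]_1.
\]
Suppose that $r_x$ has $d$ distinct linear factors, with product $\rho$, and write
$r_x=h\rho$. By Lagrange interpolation the forms $\rho/\ell_j$ span
$\C[S,T]_{d-1}$. Therefore $W_x=h\cdot\C[S,T]_d$.

Now let $x$ be a base point. The distinct factors of $r_x$ are $T$, possibly $S$,
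and some number $l\geq 0$ of pairs $S\pm uT$ with $u\neq 0$. Thus $d\geq 2l+1$, and
the base points with a given $l$ form a set of dimension at most $l$. The form $h$
is either even or odd in $T$. Among the $d+1$ monomials of degree $d$, at least
$l+1$ have each parity in $T$. Hence $W_x$ contains $l+1$ linearly independent
forms that are even in $T$.

A singularity at $x$ therefore imposes at least $l+1$ independent linear
conditions on $c$. As $x$ varies in dimension at most $l$, a general $c$ gives no
such singularity.
\end{proof}

\section{Simple connectedness}\label{sec:pi1}

In this section we prove Proposition~\ref{prop:CY}. Suppose first that $a\geq 3$,
and let $s\in\Pi_{a,b}$ be general. Let $D\subset(\p^1)^b$ be the smooth
hypersurface defined by the equation of the last row, and let
\[
\pi\colon X_s\to D
\]
be the projection to that row. Each fibre of $\pi$ is the zero scheme in
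$Y_{a-1,b}$ of an element of $\Pi_{a-1,b}$. The map $\pi$ is smooth at a point
exactly when the equations of the fibre have independent differentials there.

\begin{lemma}\label{lem:critical}
For general $s$, the locus $Z\subset X_s$ where $\pi$ is not smooth has
codimension at least $2$.
\end{lemma}

\begin{proof}
Put $a'=a-1$. Let $E'\subset E$ be the union of the first $a'$ rows, and let $V'$
be the set of rows and columns of $E'$. The incidence variety
$I=\{(x,s)\mid x\in X_s\}$ is a vector bundle over $Y_{a,b}$.

Fix $x$, and choose affine coordinates $z_e$ centred at $x$. A multi-affine
polynomial vanishing at the origin can have any linear part. So the partial
derivatives
\[
m_{v,e}=\frac{\partial s_v}{\partial z_e}(x),\qquad v\in V',\ e\in v,
\]
are independent linear functions on the fibre $I_x$. We must bound the locus in
$I_x$ where there is a non-zero vector $(\lambda_v)_{v\in V'}$ satisfying
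\begin{equation}\label{eq:relation}
\sum_{v\ni e}\lambda_v\,m_{v,e}=0\qquad\text{for all }e\in E'.
\end{equation}

Suppose that the support of $\lambda$ consists of $k$ rows and $l$ columns. These
cover $kb+la'-kl$ entries. The corresponding equations \eqref{eq:relation} are
non-trivial and involve disjoint sets of unknowns. Up to scaling, $\lambda$ depends
on $k+l-1$ parameters. The resulting locus in $I_x$ therefore has codimension at
least $1+\delta$, where
\[
\delta=kb+la'-kl-k-l=k(b-1-l)+l(a'-1).
\]
If $l=0$, then $k\geq 1$ and $\delta\geq b-1$. If $1\leq l\leq b-1$, then
$\delta\geq l$. If $l=b$, then $\delta\geq (a'-1)(b-1)-1$. In every case
$\delta\geq 1$.

Thus the pairs $(x,s)$ admitting a relation \eqref{eq:relation} form a subset of
codimension at least $2$ in $I$. Taking a general fibre of $I\to\Pi_{a,b}$ gives the
lemma.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:CY}]
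By Lemma~\ref{lem:koszul} and Theorem~\ref{thm:BB}, it is enough to show that
$X_s$ is simply connected. We may take $s$ general, and we argue by induction on
$a$.

For $a=2$, each column equation defines the graph of an automorphism of $\p^1$.
Hence $X_s$ is the intersection of two general divisors of multidegree
$(1,\dots,1)$ in $(\p^1)^b$. It has dimension $b-2\geq 3$ and is simply connected by
the Lefschetz theorem.

Let $a\geq 3$. The hypersurface $D$ is simply connected, again by the Lefschetz
theorem. The map $\pi$ is proper and is smooth somewhere, so it is surjective. By
generic smoothness, its general fibre is a complete intersection of type
$(a-1,b)$. This fibre is connected, and it is simply connected by induction.

Every fibre of $\pi$ has dimension at least $\dim X_s-\dim D$. By
Lemma~\ref{lem:critical}, the points of $D$ whose fibre is contained in $Z$
therefore form a set of codimension at least $2$. Lemma~\ref{lem:Nori} now gives
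$\pi_1(X_s)=1$.
\end{proof}

\section{A free action of $\Z/2pq$}\label{sec:free}

Throughout this section $p<q$ are odd primes, so that $p\geq 3$ and $q\geq 5$. We
identify $E$ with $\Z/p\times\Z/q$. We fix constants $c$ as in
Lemma~\ref{lem:forms}, with $N=q$.

\subsection{A one-parameter family}
Consider the variety
\[
\cY=\bigl\{(x,y,t)\in(\p^1)^E\times(\p^1)^E\times\C \bigm|
x_e^1y_e^1=t\,x_e^0y_e^0\ \text{ for all }e\in E\bigr\}.
\]
In affine coordinates its equations are $x_ey_e=t$. Let $\cX\subset\cY$ be defined
by
\begin{equation}\label{eq:X}
\begin{aligned}
F_q(x_{i1},\dots,x_{iq})&=0 &&\text{for all }i\in\Z/p,\\
F_p(y_{1j},\dots,y_{pj})&=0 &&\text{for all }j\in\Z/q.
\end{aligned}
\end{equation}
The projection $\cX\to\C$ is proper. We denote its fibres by $\cX_t$.

For $t\neq 0$ we have $y_e=[x_e^1:tx_e^0]$. The projection to $x$ then identifies
$\cY_t$ with $Y_{p,q}$, and the equations \eqref{eq:X} with an element
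$s_t\in\Pi_{p,q}$. For $t=0$, every entry $e$ satisfies $x_e=0$ or $y_e=0$.

Let $\alpha$ be the automorphism of $\cY$ induced by $(i,j)\mapsto(i+1,j)$, and let
$\beta$ be the one induced by $(i,j)\mapsto(i,j+1)$. Let
\[
\iota(x,y,t)=(-x,-y,t).
\]
These automorphisms commute and generate a group $G\cong\Z/2pq$. Since the forms
$F_m$ are even and symmetric, $G$ preserves every $\cX_t$.

\subsection{Smoothness}

\begin{proposition}\label{prop:smooth}
For all sufficiently small $t\neq 0$, the element $s_t$ is transversal.
\end{proposition}

\begin{proof}
Let $z\in\cX_0$. Let $A$ be the set of entries $e$ with $x_e(z)\neq 0$, and $B$ the
set of those with $y_e(z)\neq 0$. These sets are disjoint. Let $C$ be the set of
remaining entries.

The function $1/x=x^0/x^1$ is holomorphic on $\p^1\setminus\{0\}$. Near $z$ we may
therefore eliminate $y_e=t/x_e$ for $e\in A$, and $x_e=t/y_e$ for $e\in B$. This
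identifies a neighbourhood of $z$ in $\cY$ with a product $U\times W$. Here $U$ is
an open subset of $(\p^1)^{A\cup B}$, with coordinates $(x_e)_{e\in A}$ and
$(y_e)_{e\in B}$, and $W$ is a neighbourhood of the origin in
\[
\bigl\{\bigl((x_e,y_e)_{e\in C},\,t\bigr)\bigm| x_ey_e=t\text{ for all }e\in C\bigr\}.
\]

We restrict the equations \eqref{eq:X} to $U\times\{0\}$. Let $A_i$ be the set of
entries of $A$ in row $i$, and $B_j$ the set of entries of $B$ in column $j$. By
\eqref{eq:restrict}, the equations become
\[
F_{|A_i|}\bigl((x_e)_{e\in A_i}\bigr)=0,\qquad
F_{|B_j|}\bigl((y_e)_{e\in B_j}\bigr)=0.
\]
They hold at $z$, and $F_0=c_0\neq 0$, so all the sets $A_i$ and $B_j$ are
non-empty. By Lemma~\ref{lem:forms}, each of these $p+q$ equations has non-zero
differential at $z$. They involve pairwise disjoint sets of variables. Hence the
Jacobian matrix of \eqref{eq:X} with respect to the coordinates of $U$ has rank
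$p+q$ at $z$, and thus on a neighbourhood of $z$ in $\cY$.

Since $\cX\to\C$ is proper, such neighbourhoods cover $\cX_t$ for small $t$. The
function $t$ is constant along the factor $U$. For $t\neq 0$, the equations
\eqref{eq:X} therefore have independent differentials on $\cY_t$ at every point of
$\cX_t$.
\end{proof}

\subsection{Fixed points and conclusion of the proof}

\begin{lemma}\label{lem:odd}
For all sufficiently small $t$, neither $\alpha$ nor $\beta$ has a fixed point on
$\cX_t$.
\end{lemma}

\begin{proof}
The fixed loci are closed in $\cX$, so by properness it is enough to treat $t=0$.
Suppose that $(x,y,0)\in\cX_0$ is fixed by $\alpha$. Then the entries of each column
of $y$ are equal. They are non-zero, because $F_p(0,\dots,0)=c_0\neq 0$. Hence
$x_e=0$ for all $e$. This contradicts the row equations, since
$F_q(0,\dots,0)=c_0$. For $\beta$ we exchange the roles of rows and columns.
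\end{proof}

\begin{lemma}\label{lem:parity}
For $t\neq 0$, the involution $\iota$ has no fixed point on $\cX_t$.
\end{lemma}

\begin{proof}
At a fixed point of $\iota$ in $\cY_t$, every pair $(x_e,y_e)$ is $(\infty,0)$ or
$(0,\infty)$. Let $k_i$ be the number of entries of row $i$ with $x_e=\infty$, and let
$l_j$ be the number of entries of column $j$ with $y_e=\infty$. Each entry is counted
exactly once, so
\[
\sum_i k_i+\sum_j l_j=pq.
\]
At a point with $k$ coordinates equal to $\infty$ and the others equal to $0$, the
form $F_m$ takes the value $c_k\neq 0$ if $k$ is even, and $0$ if $k$ is odd. If the
fixed point lies on $\cX_t$, then all the $k_i$ and $l_j$ are therefore odd. This
gives $p+q\equiv pq\pmod 2$, which is false because $p$ and $q$ are odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $X=\cX_t$ for a sufficiently small $t\neq 0$. By Propositions~\ref{prop:smooth}
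and~\ref{prop:CY}, $X$ is a simply connected Calabi--Yau manifold of odd dimension
$n=(p-1)(q-1)-1$.

Every non-trivial subgroup of $G$ contains $\alpha$, $\beta$ or $\iota$. By
Lemmas~\ref{lem:odd} and~\ref{lem:parity}, $G$ acts freely on $X$. Hence $X/G$ is
smooth and projective, and $\pi_1(X/G)\cong\Z/2pq$.

We have $\chi(\cO_{X/G})=\chi(\cO_X)/|G|=0$ and $H^k(\cO_{X/G})=0$ for $0<k<n$. So
$h^n(\cO_{X/G})=1$, and the holomorphic volume form of $X$ descends to $X/G$. The
Ricci-flat metric in a $G$-invariant K\"ahler class descends as well, by uniqueness.
Its holonomy group on $X/G$ contains that on $X$ and preserves the volume form.
It is therefore $\SU(n)$.
\end{proof}

\section{Reflexive polytopes}\label{sec:reflexive}

In this section we prove Theorem~\ref{thm:reflexive}. Recall from \cite{Bat} that a
lattice polytope $P\subset M_\R$ is \emph{reflexive} if it is defined by finitely
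many inequalities $\langle u,\cdot\rangle\leq 1$ with $u$ in the dual lattice. We call
these $u$ the facet normals. A representation is \emph{fixed-point-free} if no
element other than the identity has the eigenvalue $1$.

\subsection{The binary icosahedral group}
We use the following results of Zassenhaus, for which we refer to
\cite[Chapters~6 and~7]{Wolf}.

\begin{theorem}\label{thm:Zassenhaus}
A non-solvable finite group with a non-zero fixed-point-free real representation
contains a subgroup isomorphic to $\SL_2(\F_5)$. The fixed-point-free irreducible
complex representations of $\SL_2(\F_5)$ are its two representations of dimension
$2$.
\end{theorem}

Let $K=\Q(\sqrt5)\subset\R$, with Galois conjugation $a\mapsto a'$, and let
$\tau=(1+\sqrt5)/2$. Let $H$ be the algebra of Hamilton quaternions over $K$, with
reduced trace $\trd$ and reduced norm $\nrd$. We recall some standard facts on the
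icosians; see \cite[Chapter~8, \S2]{CS} and \cite[Chapter~V, \S3]{Vig}.

The group $\Gamma=\SL_2(\F_5)$ embeds in $H^\times$. Its $\Z$-span $\cI$ is a maximal
$\Z[\tau]$-order, and $\Gamma$ is the set of all elements of $\cI$ of reduced norm $1$.
The two factors of $H\otimes_\Q\C\cong M_2(\C)\times M_2(\C)$ give the two
representations in Theorem~\ref{thm:Zassenhaus}. The algebra $H$ is unramified at
all finite primes, and the different of $K$ is $(\sqrt5)$. Consequently the pairing
\[
B(w,z)=\Tr_{K/\Q}\frac{\trd(w\bar z)}{\sqrt5}
=\frac{\trd(w\bar z)-\trd(w\bar z)'}{\sqrt5}
\]
is unimodular on the $\Z$-module $\cI$.

\begin{lemma}\label{lem:icosian}
Let $w\in\cI$, and suppose that $|B(w,g)|\leq 1$ for all $g\in\Gamma$. Then $w=0$ or
$w\in\Gamma$.
\end{lemma}

\begin{proof}
Suppose that $w\neq 0$. Then $\nu=\nrd(w)$ is a totally positive element of
$\Z[\tau]$. The functions $g\mapsto\trd(w\bar g)$ and $g\mapsto\trd(w\bar g)'$ are
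matrix coefficients of non-isomorphic irreducible representations. By the Schur
relations they are orthogonal, and their mean squares are $\nu$ and $\nu'$. Hence
\[
\sum_{g\in\Gamma}B(w,g)^2=\frac{120}{5}(\nu+\nu')=24\,(\nu+\nu').
\]

Let $\omega\in\Gamma$ have order $3$, so that $1+\omega+\omega^2=0$ in $\cI$. On each
coset $g\langle\omega\rangle$, the three values of $B(w,\cdot)$ lie in $\{0,\pm1\}$ and
sum to zero. At least one of them vanishes, so the sum above is at most $80$.
Therefore $\nu+\nu'\leq 3$, which leaves the possibilities $\nu=1$ and
$\nu=\tau^{\pm2}$.

If $\nu=\tau^{\pm2}$, then $g=\tau^{\mp1}w$ lies in $\Gamma$, and
\[
B(w,g)=\Tr_{K/\Q}\bigl(2\tau^{\pm1}/\sqrt5\bigr)=2.
\]
This contradicts the assumption. So $\nu=1$ and $w\in\Gamma$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:reflexive} and a consequence}

\begin{proof}[Proof of Theorem~\ref{thm:reflexive}]
The group $G$ is finite, and $M_\R$ is a fixed-point-free representation of it.
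Suppose that $G$ is not solvable. By Theorem~\ref{thm:Zassenhaus}, it contains
$\Gamma$, and the action of $\Z[\Gamma]$ on $M$ factors through $\cI$. In particular,
$-1\in\Gamma$ acts as $-\mathrm{id}$, so $P=-P$.

The element $2\tau-1\in\cI$ acts on $M$ by an endomorphism $\theta$ with
$\theta^2=5$. Let
\[
\varepsilon=\tfrac12\bigl(1+\theta/\sqrt5\bigr).
\]
This is an idempotent endomorphism of $M_\R$. It is non-zero, because
multiplication by $-\sqrt5$ does not preserve a lattice.

Let $v$ be a vertex of $P$ and $u$ a facet normal. By unimodularity there is
$w\in\cI$ such that
\[
\langle u,zv\rangle=B(w,z)\qquad\text{for all }z\in\cI.
\]
For $g\in\Gamma$ both $gv$ and $-gv$ lie in $P$, so $|B(w,g)|\leq 1$. By
Lemma~\ref{lem:icosian}, $w$ is zero or a unit quaternion. Thus $a=\trd(w)$ satisfies
$|a|\leq 2$. We have $\langle u,v\rangle=(a-a')/\sqrt5$ and
$\langle u,\theta v\rangle=a+a'$, and therefore
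\[
\langle u,\varepsilon v\rangle=\frac{a}{\sqrt5}\leq\frac{2}{\sqrt5}.
\]

As this holds for all $u$ and $v$, we obtain $\varepsilon P\subset(2/\sqrt5)P$. Since
$\varepsilon$ is idempotent, it follows that $\varepsilon P\subset(2/\sqrt5)^kP$ for
every $k\geq 1$. This forces $\varepsilon=0$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:toric}
Let $Y$ be the Gorenstein toric Fano variety with moment polytope
$P\subset M_\R$, and let $G\subset\GL(M)$ preserve $P$. Let $G$ act on $Y$ by monomial
automorphisms fixing the identity of the torus. If $G$ preserves a divisor
$X\in|-K_Y|$ and acts freely on it, then $G$ is solvable.
\end{corollary}

\begin{proof}
Suppose that some $g\neq 1$ has the eigenvalue $1$ on $M$. Then it fixes a
non-trivial one-parameter subgroup of the torus pointwise. The closure of this
subgroup is a complete curve, so it meets the ample divisor $X$. This contradicts
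freeness. Hence $G$ acts freely on the boundary of $P$, and
Theorem~\ref{thm:reflexive} applies.
\end{proof}

\section{Examples}\label{sec:examples}

We write out the smallest case of Theorem~\ref{thm:main} and check it against
Riemann--Roch.

\begin{example}
Let $(p,q)=(3,5)$. In affine coordinates, $\cX_t\subset(\p^1)^{15}$ is given by the
eight equations
\begin{align*}
c_0+c_2\,e_2(x_{i1},\dots,x_{i5})+c_4\,e_4(x_{i1},\dots,x_{i5})&=0
&&(1\leq i\leq 3),\\
c_0\,x_{1j}x_{2j}x_{3j}+c_2t^2\,(x_{1j}+x_{2j}+x_{3j})&=0
&&(1\leq j\leq 5).
\end{align*}
For general $(c_0,c_2,c_4)$ and small $t\neq 0$, this is a simply connected
Calabi--Yau sevenfold with a free action of $\Z/30$. The next cases give $\Z/42$ in
dimension $11$ and $\Z/66$ in dimension $19$, and then $\Z/70$ and $\Z/78$ in
dimension $23$.
\end{example}

\begin{remark}
Let $X$ be of type $(p,q)$, and let $L=\cO(1,\dots,1)$. In the Koszul complex of
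Lemma~\ref{lem:koszul}, twisted by $L$, only the sets $S$ consisting entirely of rows
or entirely of columns contribute. This gives
\[
\chi(X,L)=(2^q-1)^p+(2^p-1)^q-2^{pq}.
\]
An invariant line bundle descends to the quotient by a free action of a cyclic
group. So this number must be divisible by $2pq$, as Fermat's little theorem
confirms. For $(p,q)=(3,5)$ it is $13830=30\cdot 461$.
\end{remark}

\end{document}
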